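\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\bA}{{\mathfrak A}}
\newcommand{\bB}{{\mathfrak B}}
\newcommand{\bD}{{\mathfrak D}}
\newcommand{\bG}{{\mathfrak G}}
\newcommand{\bH}{{\mathfrak H}}
\newcommand{\bK}{{\mathfrak K}}
\newcommand{\bX}{{\mathfrak X}}
\newcommand{\Horn}{\mathfrak{Horn}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Init}{Init}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Tree duality is EXPTIME-complete}
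\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is EXPTIME-complete to decide whether a finite relational structure has \emph{tree duality}, i.e., whether arc consistency solves its constraint satisfaction problem. The problem remains EXPTIME-complete for core digraphs. We obtain the same result for solvability by the \emph{basic linear programming relaxation}, a property that to our knowledge was not known to be decidable. For this we prove a conjecture of Brady and Mui: a clone on $k$ elements with symmetric operations of all arities up to $k$ has symmetric operations of all arities. Our reduction also applies to primitive positive constructions in general: for every fixed finite structure $\bD$ outside two trivial classes, it is PSPACE-hard to decide whether a given core has a primitive positive construction in $\bD$.
\end{abstract}

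\section{Introduction}

Feder and Vardi~\cite{FV} determined the finite structures $\bB$ whose constraint satisfaction problem, $\Csp(\bB)$, is solved by the arc consistency procedure. They are the structures with \emph{tree duality}, also called structures of \emph{width one}: whenever a finite structure has no homomorphism to $\bB$, this is witnessed by a tree. Dalmau and Pearson~\cite{DP} showed that an equivalent condition is the existence of totally symmetric polymorphisms of all arities. Tree duality is decidable, because it amounts to the existence of a homomorphism to $\bB$ from a structure on the non-empty subsets of $B$.

The complexity of this decision problem has remained open. Larose, Loten, and Tardif~\cite{LLT} proved that it is NP-hard. It lies in EXPTIME, and the gap between these bounds was left open in the study of such meta-problems by Chen and Larose~\cite{ChenLarose}. The NP-hardness proof does not apply to \emph{cores}, and it has been asked whether tree duality of cores, or at least of core digraphs, can be recognised in polynomial time (see~\cite{Notes}). Two neighbouring properties might suggest a positive answer. Finite duality is stronger than tree duality, bounded width is weaker, and both can be recognised in polynomial time for cores~\cite{LLT,BartoCollapse}.

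Our main result is that deciding tree duality is EXPTIME-complete, even for core digraphs (Theorem~\ref{thm:main}). By the time hierarchy theorem there is no polynomial-time algorithm, without any complexity-theoretic assumption.

Less is known if arc consistency is replaced by the \emph{basic linear programming relaxation} (BLP). This relaxation solves $\Csp(\bB)$ precisely if $\bB$ has symmetric polymorphisms of all arities~\cite{KOTYZ,BBKO}, and it is not apparent that this infinite list of conditions can be checked at all. Carvalho and Krokhin~\cite{CK} showed that cyclic polymorphisms of all arities do not suffice. Meyer and Starke~\cite{MS} characterised the condition by an infinite family of obstructions, one for each finite simple group. For promise constraint satisfaction problems, solvability by BLP is undecidable~\cite{Larrauri}. Following a possibility raised in~\cite{CK}, Brady and Mui~\cite{BradyMui} conjectured that on a $k$-element set it suffices to check the arities up to $k$, and they verified this for $k \leq 4$. We prove their conjecture for all $k$ (Theorem~\ref{thm:sym}). It follows that solvability by BLP is decidable, also for valued constraint languages (Corollary~\ref{cor:decidable}). For relational structures it is again EXPTIME-complete (Theorem~\ref{thm:main}).

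Our lower bounds use an idea with which Bodirsky, Vucaj, and Zhuk~\cite[Section~4.3]{BVZ} collapse the lattice of clones of self-dual operations. Their primitive positive constructions decode subsets of $\Z_3$, given by indicator vectors, into elements of $\Z_3$. From each non-empty proper subset they select an element, in a way that commutes with rotation. For the full set no such selection exists, and there they fall back on an additional coordinate. We decode in the same way over $\Z_p$, for a large prime $p$, and attach a small structure to each element of $\Z_p$. The proper subsets still cause no difficulty. The fallback for the full set, however, now has to be a homomorphism defined on the product of all $p$ structures, and this product is large enough to hold the configurations of an alternating Turing machine.

Some related techniques appear in earlier hardness proofs. Homomorphism problems for products were studied by Willard~\cite{Willard} and by ten Cate and Dalmau~\cite{tCD}. Cho and Huynh~\cite{ChoHuynh} linked automata in a cycle to prove that aperiodicity is PSPACE-hard.

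A structure has tree duality exactly if it has a primitive positive construction in the template of Horn satisfiability. Our reduction shows that the difficulty is not special to this template. For every fixed structure $\bD$ that lies neither at the top nor at the bottom of the constructability order, it is PSPACE-hard to recognise the cores that can be constructed in $\bD$ (Theorem~\ref{thm:fixed}).

\section{Preliminaries}

All structures are relational and have a finite non-empty domain. A structure that is the input of an algorithm has a finite signature and is given by listing its elements and the tuples of its relations. Hardness refers to polynomial-time many-one reductions.

\subsection{Polymorphism Clones}

A \emph{clone} on a set $A$ is a set of operations on $A$ that contains the projections and is closed under composition. A \emph{polymorphism} of $\bA$ is a homomorphism from a finite power of $\bA$ to $\bA$. The polymorphisms form a clone $\Pol(\bA)$, and every clone on a finite set arises in this way if infinite signatures are allowed. A structure is a \emph{core} if all its endomorphisms are automorphisms. It \emph{has constants} if every one-element subset of the domain is among its relations; such a structure is a core.

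An operation $f$ is
\begin{itemize}
\item \emph{idempotent} if $f(x,\dots,x) \approx x$;
\item \emph{cyclic} if $f(x_1,\dots,x_n) \approx f(x_2,\dots,x_n,x_1)$;
\item \emph{symmetric} if it is invariant under all permutations of its arguments;
\item \emph{totally symmetric} if its value depends only on the set of its arguments;
\item a \emph{Mal'cev operation} if it is ternary and $f(x,y,y) \approx f(y,y,x) \approx x$.
\end{itemize}

\subsection{Primitive Positive Constructions}

We say that $\bA$ \emph{pp-constructs} $\bB$ if $\bB$ is homomorphically equivalent to a structure on some $A^d$ whose relations are primitive positive (pp-) definable in $\bA$. The \emph{minors} of an $n$-ary operation $f$ are the operations $f_\pi(x_1,\dots,x_m) \coloneqq f(x_{\pi(1)},\dots,x_{\pi(n)})$, for $\pi \colon \{1,\dots,n\} \to \{1,\dots,m\}$. An arity-preserving map $\xi$ between clones is \emph{minor-preserving} if $\xi(f_\pi) = \xi(f)_\pi$ for all $f$ and $\pi$. Such a map sends cyclic, symmetric, and totally symmetric operations to operations of the same kind.

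\begin{theorem}[\cite{BOP}]\label{thm:bop}
A structure $\bA$ pp-constructs $\bB$ if and only if there is a minor-preserving map from $\Pol(\bA)$ to $\Pol(\bB)$. Every structure and the expansion of its core by constants pp-construct each other.
\end{theorem}

The complete graph $\bK_3$ pp-constructs every structure. The next two results are needed only for Theorem~\ref{thm:fixed}.

\begin{theorem}[\cite{BK,BOP}]\label{thm:cyclic}
If $\bD$ does not pp-construct $\bK_3$, then $\bD$ has a cyclic polymorphism of arity $p$ for every prime $p > |D|$.
\end{theorem}

\begin{theorem}[\cite{MS,VZ}]\label{thm:ms}
The structure $(\{0,1\};\{0\},\{1\})$ pp-constructs every structure that has a Mal'cev polymorphism and symmetric polymorphisms of all arities. In turn, it is pp-constructed by every structure whose core has at least two elements.
\end{theorem}

\subsection{Tree Duality}

The problem $\Csp(\bB)$ asks whether a given structure $\bX$ has a homomorphism to $\bB$. The structure $\bB$ has \emph{tree duality} if for every $\bX$ without such a homomorphism there is a relational tree that maps homomorphically to $\bX$ but not to $\bB$. We only work with the characterisations below.

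We write $\pr_j(Q)$ for the projection of a relation $Q$ to the $j$-th coordinate, and $\pr_J(Q)$ for its projection to a set $J$ of coordinates. The structure $\mathcal P(\bB)$ has the non-empty subsets of $B$ as its elements. For each relation $R$ of $\bB$, of arity $r$, it has the relation
\[ \big\{ (\pr_1(Q),\dots,\pr_r(Q)) \mid \emptyset \neq Q \subseteq R \big\}. \]
A \emph{set function} of $\bB$ is a homomorphism $h \colon \mathcal P(\bB) \to \bB$. It is \emph{idempotent} if $h(\{b\}) = b$ for all $b \in B$. Let
\[ \Horn \coloneqq \big(\{0,1\}; \{0\}, \{1\}, \{(x,y,z) \mid y = z = 1 \Rightarrow x = 1\}\big). \]

\begin{theorem}[{\cite{FV,DP}; see~\cite[Section~7]{BBKO}}]\label{thm:td}
For a structure $\bB$ with a finite signature, the following are equivalent.
\begin{enumerate}
\item $\bB$ has tree duality.
\item The arc consistency procedure solves $\Csp(\bB)$.
\item $\bB$ has a set function.
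\item $\bB$ has totally symmetric polymorphisms of all arities.
\item $\Horn$ pp-constructs $\bB$.
\end{enumerate}
\end{theorem}

\subsection{Linear Programming}

BLP \emph{accepts} an instance $\bX$ of $\Csp(\bB)$ if there are probability distributions $\mu_x$ on $B$, for $x \in X$, such that for every tuple $(x_1,\dots,x_r)$ in a relation $R^{\bX}$ some probability distribution on $R^{\bB}$ has the marginals $\mu_{x_1},\dots,\mu_{x_r}$. It \emph{solves} $\Csp(\bB)$ if it accepts exactly the instances that have a homomorphism to $\bB$.

\begin{theorem}[{\cite{KOTYZ}; see~\cite[Section~7]{BBKO}}]\label{thm:blp}
Let $\bB$ have a finite signature. Then BLP solves $\Csp(\bB)$ if and only if $\bB$ has symmetric polymorphisms of all arities.
\end{theorem}

Both arc consistency and BLP run in time polynomial in the combined size of $\bX$ and $\bB$.

\section{Symmetric operations of all arities from finitely many}
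\label{sect:sym}

In this section we prove the conjecture of Brady and Mui.

\begin{theorem}\label{thm:sym}
Let $\mathbf C$ be a clone on a set $A$ with at most $k$ elements. If $\mathbf C$ contains symmetric operations of arities $2,\dots,k$, then it contains symmetric operations of all arities.
\end{theorem}

For prime $k$ the bound is optimal. The directed cycle on $\Z_k$ has the symmetric polymorphism $m^{-1}(x_1 + \dots + x_m)$ for every $m < k$, but no cyclic polymorphism of arity $k$.

The theorem is trivial for $k=1$, so let $k \geq 2$. By Theorem~\ref{thm:bop} we may assume that all operations of $\mathbf C$ are idempotent. Let $s_j \in \mathbf C$ be symmetric of arity $j$, for $j \in \{2,\dots,k\}$. For $f$ of arity $a$ and $g$ of arity $b$, define
\[ (f * g)(x_{11},\dots,x_{ab}) \coloneqq f\big(g(x_{11},\dots,x_{1b}),\dots,g(x_{a1},\dots,x_{ab})\big). \]
If $f$ and $g$ are idempotent, then both are minors of $f*g$. If each of them is invariant under a transitive group of permutations of its arguments, then $f*g$ is invariant under the product of the two groups, which is transitive as well. Hence $t \coloneqq s_2 * \dots * s_k$, of arity $n \coloneqq k!$, has the following properties:
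\begin{itemize}
\item $t$ is idempotent;
\item $t$ is invariant under a transitive group of permutations of its arguments;
\item $t$ has a symmetric minor $s_j$ of arity $j$, for every $j \in \{2,\dots,k\}$.
\end{itemize}
In this section, \emph{algebra} means a finite algebra in the variety generated by $(A;t)$. The three properties are expressed by identities, so they hold in every algebra. An algebra is \emph{simple} if it has exactly two congruences.

A probability distribution $\mu$ on an algebra is \emph{stationary} if $t(X_1,\dots,X_n)$ has distribution $\mu$ whenever $X_1,\dots,X_n$ are independent with distribution $\mu$. The support of a stationary distribution is a subalgebra, and the image of a stationary distribution under a homomorphism is stationary.

We need two lemmas. The first rests on the behaviour of maximal correlation under products, which goes back to Witsenhausen~\cite{Wit}. That cyclic operations make correlations decay is an idea of Brown-Cohen and Raghavendra~\cite{BCR}. We prove the version that we need.

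\begin{lemma}\label{lem:corr}
Let $S$ and $U$ be algebras, with $S$ simple. Let $(X,Y)$ be a random pair with a stationary distribution on $S \times U$ such that $X$ has support $S$. Then $X$ and $Y$ are independent, or $X$ is a function of $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ has support $U$. Let $R$ be the support of $(X,Y)$, viewed as a bipartite graph between $S$ and $U$. The transitive closure of $R \circ R^{-1}$ is a congruence of $S$. If it is equality, then $X$ is a function of $Y$. Otherwise it is $S^2$, and $R$ is connected. Suppose for contradiction that $R$ is connected and that $X$ and $Y$ are not independent.

Consider the bilinear form $(f,g) \mapsto \Ex[f(X)g(Y)]$ on real functions. Its singular value decomposition on the functions of mean zero gives orthonormal bases $f_0 = 1, f_1, \dots$ of $L^2(X)$ and $g_0 = 1, g_1, \dots$ of $L^2(Y)$ such that $\Ex[f_i(X)g_j(Y)] = 0$ for $i \neq j$, and such that the numbers $\sigma_i \coloneqq \Ex[f_i(X)g_i(Y)]$ satisfy $1 = \sigma_0 \geq \sigma_1 \geq \dots \geq 0$. Since $X$ and $Y$ are not independent, $\sigma \coloneqq \sigma_1$ exists and is positive. If $\sigma = 1$, then $f_1(x) = g_1(y)$ for all $(x,y) \in R$. Then $f_1$ is constant by connectivity, which is impossible because it has mean $0$ and variance $1$. So $0 < \sigma < 1$.

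\medskip\noindent
\textbf{Claim.} For all $x_1,\dots,x_n \in S$ we have
\[ f_1(t(x_1,\dots,x_n)) = \tfrac1n \big(f_1(x_1) + \dots + f_1(x_n)\big). \]
Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)$. Expand $F \coloneqq f_1 \circ t$ and $G \coloneqq g_1 \circ t$ in the orthonormal product bases:
\[ F(x_1,\dots,x_n) = \sum_\alpha F_\alpha \prod_{j=1}^n f_{\alpha_j}(x_j), \qquad G(y_1,\dots,y_n) = \sum_\alpha G_\alpha \prod_{j=1}^n g_{\alpha_j}(y_j). \]
By stationarity, the pair $(F(X_1,\dots,X_n),G(Y_1,\dots,Y_n))$ has the same distribution as $(f_1(X),g_1(Y))$. In particular, $F_{(0,\dots,0)} = 0$ and $\sum_\alpha F_\alpha^2 = \sum_\alpha G_\alpha^2 = 1$. Write $|\alpha|$ for the number of non-zero entries of $\alpha$. The Cauchy--Schwarz inequality gives
\[ \sigma = \Ex[FG] = \sum_\alpha F_\alpha G_\alpha \prod_{j=1}^n \sigma_{\alpha_j} \leq \Big( \sum_\alpha \sigma^{2|\alpha|} F_\alpha^2 \Big)^{1/2} \leq \sigma, \]
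where the first sum ranges over the indices $\alpha$ that occur in both expansions. Since $0 < \sigma < 1$, equality in the last step forces $F_\alpha = 0$ whenever $|\alpha| \geq 2$. Therefore
\[ F(x_1,\dots,x_n) = \varphi_1(x_1) + \dots + \varphi_n(x_n), \quad \text{where } \varphi_j(x) \coloneqq \Ex[F \mid X_j = x]. \]
The function $F$ is invariant under a transitive group of permutations of its arguments, so all the $\varphi_j$ are equal. Idempotence of $t$ then gives $n \varphi_j = f_1$, which proves the claim.

\medskip
As $f_1$ is not constant and $S$ is finite, there are $a,b \in S$ with $f_1(a) < f_1(b)$ such that $f_1$ takes no value strictly between these two. By the claim, $f_1(t(a,b,\dots,b))$ is such a value, a contradiction.
\end{proof}

\begin{lemma}\label{lem:const}
Let $S$ be a simple algebra with at most $k$ elements. Let $\mu$ be a stationary distribution on a finite power $S^N$ such that the marginal at each coordinate has support $S$. Then the support $R$ of $\mu$ contains a constant tuple.
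\end{lemma}

\begin{proof}
Let $o$ be the result of applying $s_{|S|}$ to a list of all elements of $S$. Since $s_{|S|}$ is symmetric, every automorphism of $S$ fixes $o$. We show that $(o,\dots,o) \in R$.

Let $(X_j)_{j \in N}$ have distribution $\mu$. Call $J \subseteq N$ \emph{dependent} if the $X_j$ with $j \in J$ are not mutually independent.

\medskip\noindent
\textbf{Claim.} If $J$ is a minimal dependent set, then $|J| = 2$ and $\pr_J(R)$ is the graph of an automorphism of $S$.

Clearly, $|J| \geq 2$. Let $j \in J$. The variables indexed by $J \setminus \{j\}$ are mutually independent, so the tuple $Y$ that they form has support $S^{J \setminus \{j\}}$, and $X_j$ is not independent of $Y$. By Lemma~\ref{lem:corr}, $X_j$ is a function of $Y$. Thus
\begin{center}
$(*)$ \quad for every $j \in J$, the projection from $\pr_J(R)$ to $S^{J \setminus \{j\}}$ is a bijection.
\end{center}
Fix two coordinates in $J$, and let $c$ be an assignment of values to the remaining coordinates in $J$. By $(*)$, the set $\{(x,y) \mid (x,y,c) \in \pr_J(R)\}$ is the graph of a permutation of $S$. By idempotence it is a subalgebra of $S^2$, so the permutation is an automorphism. Hence $(o,o,c) \in \pr_J(R)$ for every $c$. If $|J| \geq 3$, then two choices of $c$ that differ in exactly one coordinate contradict $(*)$. This proves the claim.

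\medskip
Let $M \subseteq N$ be maximal such that the $X_j$ with $j \in M$ are pairwise independent. By the claim they are mutually independent, so some $u \in R$ has $u_j = o$ for all $j \in M$. For $i \in N \setminus M$ there is a $j \in M$ such that $\{i,j\}$ is dependent. By the claim, $u_i$ is the image of $u_j$ under an automorphism, and hence $u_i = o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $m \geq 1$. The $m$-ary operations of $\mathbf C$ form a subalgebra of $(A;t)^{A^m}$, and each permutation $\pi$ of $\{1,\dots,m\}$ induces an automorphism $f \mapsto f_\pi$ of this subalgebra. We call a subset or a distribution \emph{invariant} if it is preserved by all these automorphisms. Let $R$ be a minimal non-empty invariant subalgebra. It suffices to prove that $|R| = 1$, because then the element of $R$ is symmetric.

The invariant probability distributions on $R$ form a compact convex set, which contains the uniform distribution. Sending $\mu$ to the distribution of $t(X_1,\dots,X_n)$, for independent $X_i$ with distribution $\mu$, defines a continuous map from this set to itself. By Brouwer's fixed point theorem there is an invariant stationary distribution $\mu$. Its support is an invariant subalgebra and therefore equals $R$.

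Suppose that $|R| > 1$. Then there is an $a \in A^m$ such that the subalgebra $D \coloneqq \{f(a) \mid f \in R\}$ of $(A;t)$ has at least two elements. Let $N \subseteq A^m$ be the set of all rearrangements of $a$. By invariance, $\{f(a') \mid f \in R\} = D$ for all $a' \in N$. Choose a maximal proper congruence $\theta$ of $D$, so that $S \coloneqq D/\theta$ is simple. Lemma~\ref{lem:const} applies to the image of $\mu$ under the homomorphism
\[ R \to S^N, \qquad f \mapsto (f(a')/\theta)_{a' \in N}. \]
It yields a $\theta$-class $K$ such that
\[ R' \coloneqq \{ f \in R \mid f(a') \in K \text{ for all } a' \in N \} \]
is non-empty. The set $R'$ is invariant, and it is a subalgebra because $K$ is a subalgebra by idempotence. Since $K \neq D$ we have $R' \neq R$, contrary to the minimality of $R$.
\end{proof}

Theorem~\ref{thm:sym} also applies to optimisation problems. A \emph{valued language} is a finite set $\Gamma$ of functions from finite powers of a finite set $A$ to $\mathbb Q \cup \{\infty\}$. The operations that have positive weight in some fractional polymorphism of $\Gamma$ form a clone, and membership of an operation in this clone can be tested by linear programming. The valued version of BLP computes the optimum of all instances over $\Gamma$ if and only if this clone contains symmetric operations of all arities (\cite{KTZ}; see also~\cite{TZ}). By Theorem~\ref{thm:sym}, only finitely many operations have to be tested.

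\begin{corollary}\label{cor:decidable}
Each of the following is decidable: whether BLP solves the CSP of a given structure; whether BLP solves a given valued language; whether a given finite set of operations on a finite set generates symmetric operations of all arities.
\end{corollary}

\section{The Reduction}
\label{sect:reduction}

We proceed in three steps. We first encode a computation as a product of $p$ very simple structures. We then arrange the factors in a cycle, and finally we turn the result into a digraph.

\subsection{Products}

A relation is \emph{thin} if it consists of a single tuple or of all constant tuples over the domain. A structure is thin if all its relations are. A thin structure has an idempotent set function, namely the minimum with respect to any linear order.

Let $\tau$ be a signature that consists of two unary symbols $\Acc$ and $\Init$ and finitely many ternary symbols. We define two $\tau$-structures $\bH_\wedge$ and $\bH_=$ on $\{0,1\}$. In both, $\Acc$ denotes $\{1\}$ and $\Init$ denotes $\{0\}$. Every ternary symbol denotes
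\begin{align*}
& \{(x,y,z) \mid y = z = 1 \Rightarrow x = 1\} && \text{in } \bH_\wedge, \\
& \{(0,0,0),(1,1,1)\} && \text{in } \bH_=.
\end{align*}
The minimum is an idempotent set function of both structures, and $\bH_=$ is thin.

The next lemma uses the standard encoding of a machine by one factor per tape cell, familiar from the intersection problem for tree automata (see~\cite{Seidl}). We include the proof because we need the factors to be thin.

\begin{lemma}\label{lem:product}
Fix $q \in \mathbb N$. Consider the problem whose input is a signature $\tau$ as above and a list of thin $\tau$-structures $\bB_0,\dots,\bB_{p-1}$, where $p > q$ is prime, and which asks whether $\bB_0 \times \dots \times \bB_{p-1}$ has a homomorphism to $\bH$. This problem is EXPTIME-hard for $\bH = \bH_\wedge$ and PSPACE-hard for $\bH = \bH_=$.
\end{lemma}

\begin{proof}
Let $L$ be a language in EXPTIME. The complement of $L$ is accepted by a one-tape alternating Turing machine in polynomial space~\cite{CKS}. We may assume the following. Every state is existential, universal, or halting. For each non-halting state and scanned symbol there are two transitions, possibly equal. The machine accepts by erasing the tape, moving to the first cell, and entering a designated halting state.

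Given an input $w$, choose a prime $p > q$ such that the machine stays within the cells $1,\dots,p-1$. By Bertrand's postulate such a prime of polynomial magnitude exists, and it can be found in polynomial time. Let $B_0$ be the set of pairs of a state and a head position, and let $B_1,\dots,B_{p-1}$ be copies of the tape alphabet. The elements of $B_0 \times \dots \times B_{p-1}$ are the configurations. Let $a$ be the accepting configuration and $s$ the initial one. In $\bB_i$, let $\Acc$ denote $\{a_i\}$ and let $\Init$ denote $\{s_i\}$.

A \emph{rule} consists of a non-halting state, a head position $j$, a scanned symbol, and a pair of applicable transitions that keep the head within the cells $1,\dots,p-1$. For a universal state the pair consists of the two available transitions. For an existential state it consists of one of them, taken twice. A rule determines a set of triples $(c,c',c'')$ of configurations, where $c$ has the given state, position, and symbol, and $c'$ and $c''$ result from $c$ by the two transitions. This set is a product of thin relations: a single triple in the coordinates $0$ and $j$, and the constant triples in all other coordinates. We introduce one ternary symbol for each rule and interpret it in $\bB_i$ by the $i$-th of these relations. There are polynomially many rules.

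Call a set of configurations \emph{closed} if it contains $a$ and, for every triple $(c,c',c'')$ of a rule, contains $c$ whenever it contains $c'$ and $c''$. Let $Z$ be the smallest closed set. The machine accepts $w$ if and only if $s \in Z$. The homomorphisms from the product to $\bH_\wedge$ are the indicator functions of the closed sets that omit $s$. So a homomorphism exists if and only if $s \notin Z$, that is, if and only if $w \in L$.

If $L$ is in PSPACE, we can take the machine to be deterministic. Then every triple has the form $(c,c',c')$, where $c \neq a$ and $c'$ is the only successor of $c$. Hence $c \in Z$ if and only if $c' \in Z$. If $s \notin Z$, the indicator function of $Z$ is therefore a homomorphism to $\bH_=$. Conversely, every homomorphism to $\bH_=$ is also a homomorphism to $\bH_\wedge$.
\end{proof}

\subsection{The Cycle}

\begin{definition}\label{def:cycle}
Let $p$ be a prime and let $\bB_0,\dots,\bB_{p-1},\bH$ be $\tau$-structures with pairwise disjoint domains, which we call the \emph{parts}. Choose $e_i \in B_i$ for every $i \in \Z_p$. The structure $\bA = \bA(\bB_0,\dots,\bB_{p-1};\bH)$ is the disjoint union of these $p+1$ structures, expanded by constants and by the relations
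\begin{align*}
E & \coloneqq B_0^2 \cup \dots \cup B_{p-1}^2 \cup H^2, \\
C & \coloneqq \{(e_i,e_{i+1}) \mid i \in \Z_p\} \cup \{(x,x) \mid x \in H\}.
\end{align*}
\end{definition}

The structure $\bA$ is a core, and it can be computed in polynomial time from $\bB_0,\dots,\bB_{p-1}$ and $\bH$.

\begin{theorem}\label{thm:cycle}
Suppose that each of $\bB_0,\dots,\bB_{p-1},\bH$ has an idempotent set function. Then the following are equivalent.
\begin{enumerate}
\item $\bB_0 \times \dots \times \bB_{p-1}$ has a homomorphism to $\bH$.
\item $\bA$ has tree duality.
\item $\bA$ has symmetric polymorphisms of all arities.
\item $\bA$ has a cyclic polymorphism of arity $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:td} shows that (2) implies (3), and (3) trivially implies (4).

To prove that (4) implies (1), let $f$ be a cyclic polymorphism of arity $p$ and put $z \coloneqq f(e_0,\dots,e_{p-1})$. Since $f$ preserves $C$, we have
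\[ (z,z) = \big(f(e_0,\dots,e_{p-1}), f(e_1,\dots,e_{p-1},e_0)\big) \in C, \]
and hence $z \in H$. Every tuple in $B_0 \times \dots \times B_{p-1}$ is coordinatewise $E$-related to $(e_0,\dots,e_{p-1})$, so $f$ maps the entire product into $H$. As $f$ preserves the relations from $\tau$, its restriction to the product is a homomorphism to $\bH$.

To prove that (1) implies (2), let $g$ be a homomorphism from the product to $\bH$. Let $h_i$ and $h_H$ be idempotent set functions of $\bB_i$ and $\bH$. Because $p$ is prime, $\Z_p$ acts freely by translation on its non-empty proper subsets. By making a choice for one set in each orbit and translating it, we obtain a map $c$ on these subsets such that
\begin{equation}\label{eq:choice}
c(I) \in I \quad \text{and} \quad c(I+1) = c(I) + 1.
\end{equation}
For a non-empty set $S \subseteq A$, put $S_i \coloneqq S \cap B_i$ and $I(S) \coloneqq \{i \in \Z_p \mid S_i \neq \emptyset\}$. Define
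\[
h(S) \coloneqq \begin{cases}
h_H(S \cap H) & \text{if } S \cap H \neq \emptyset, \\
h_i(S_i) \text{ for } i = c(I(S)) & \text{if } S \cap H = \emptyset \text{ and } I(S) \neq \Z_p, \\
g\big(h_0(S_0),\dots,h_{p-1}(S_{p-1})\big) & \text{if } S \cap H = \emptyset \text{ and } I(S) = \Z_p.
\end{cases}
\]

\medskip\noindent
\textbf{Claim.} $h$ is a set function of $\bA$.

Let $Q$ be a non-empty subset of an $r$-ary relation $R$ of $\bA$. We have to show that the tuple $u \coloneqq (h(\pr_1(Q)),\dots,h(\pr_r(Q)))$ lies in $R$.
\begin{itemize}
\item Let $R$ be $E$ or a relation from $\tau$. Every tuple of $R$ lies within one part. Hence all projections of $Q$ meet the same parts, and the same case of the definition of $h$ applies to all of them. In the first case $u$ is obtained by applying $h_H$ to the projections of $Q \cap H^r$, so $u \in R$. In the second case it is obtained by applying $h_i$ to the projections of $Q \cap B_i^r$, for a single index $i$, so again $u \in R$. In the third case this procedure gives a tuple $u^i \in R \cap B_i^r$ for every $i$, and $u$ results from applying $g$ coordinatewise to $u^0,\dots,u^{p-1}$. If $R$ is from $\tau$, then $u \in R$ because $g$ is a homomorphism. If $R = E$, then $u \in H^2 \subseteq R$.

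\item Let $R = C$. If $Q$ meets $H^2$, then both projections of $Q$ have the same non-empty intersection with $H$, so $u = (x,x)$ for some $x \in H$. Otherwise $Q = \{(e_i,e_{i+1}) \mid i \in I\}$ for some non-empty $I \subseteq \Z_p$. If $I \neq \Z_p$, then $u = (e_{c(I)},e_{c(I+1)})$, which lies in $C$ by~\eqref{eq:choice}. If $I = \Z_p$, then $u = (x,x)$ for $x = g(e_0,\dots,e_{p-1}) \in H$.

\item Let $R = \{b\}$. The set $\{b\}$ falls under the first or the second case, and $h(\{b\}) = b$ because $h_H$ and the $h_i$ are idempotent.
\end{itemize}
This proves the claim, and $\bA$ has tree duality by Theorem~\ref{thm:td}.
\end{proof}

\begin{lemma}\label{lem:malcev}
If $\bB_0,\dots,\bB_{p-1},\bH$ are thin, then $\bA$ has a Mal'cev polymorphism.
\end{lemma}

\begin{proof}
Define
\[ d(x,y,z) \coloneqq \begin{cases}
z & \text{if } x = y, \text{ or if } (x,y) \in E \text{ and } (y,z) \notin E, \\
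x & \text{otherwise.}
\end{cases} \]
This is a Mal'cev operation. If $(x,y) \in E$, then $d(x,y,z)$ lies in the part of $z$, and otherwise it lies in the part of $x$. So $d$ preserves $E$.

Let $R$ be any other relation of $\bA$ and let $u,v \in R$ be distinct. By thinness and the definition of $C$, the tuples $u$ and $v$ differ in every coordinate, and they are $E$-related either in every coordinate or in none. Thus, when $d$ is applied to three tuples of $R$, the same case occurs in every coordinate, and the result is the first or the third tuple.
\end{proof}

\subsection{Digraphs}

We use the following special case of a theorem of Bul\'in, Deli\'c, Jackson, and Niven. Their theorem applies to idempotent linear conditions in which the two sides of each identity contain the same variables, and cyclicity and total symmetry are of this form.

\begin{theorem}[\cite{BDJN}]\label{thm:bdjn}
From a structure $\bA'$ with a single non-empty relation one can compute in polynomial time a digraph $\bG$ with the following properties. The digraph $\bG$ is a core if and only if $\bA'$ is a core. For every $n$, it has an idempotent cyclic (respectively, idempotent totally symmetric) polymorphism of arity $n$ if and only if $\bA'$ has one.
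\end{theorem}

The usual way to obtain a single relation is to take the product of all relations. This would be exponentially large here, so we first make the number of relations constant.

\begin{proposition}\label{prop:digraph}
Let $\bA$ be a structure with constants, with at least two elements, and with relations of arity at most three. From $\bA$ one can compute in polynomial time a core digraph $\bG$ such that
\begin{enumerate}
\item if $\bA$ has tree duality, then so does $\bG$;
\item for every $n$, if $\bG$ has a cyclic polymorphism of arity $n$, then so does $\bA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_m$ be the relations of $\bA$, made ternary by repeating the last coordinate; note that $m \geq 2$. Add new elements $a_1,\dots,a_m,b_1,\dots,b_m$ to $A$ and define
\begin{align*}
P_a & \coloneqq \{(a_i,a_{i+1}) \mid 1 \leq i < m\}, \qquad P_b \coloneqq \{(b_i,b_{i+1}) \mid 1 \leq i < m\}, \\
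W & \coloneqq \bigcup_{i} \big(\{(a_i,b_i)\} \times R_i\big) \; \cup \; \bigcup_{i<j} \big(\{(a_i,b_j)\} \times A^3\big).
\end{align*}
Let $\bA'$ be the structure on the enlarged domain whose only relation is $P_a \times P_b \times W$. It has polynomial size, and its polymorphisms are the operations that preserve each of $P_a$, $P_b$, and $W$.

The formula $P_a(x_1,x_2) \wedge \dots \wedge P_a(x_{m-1},x_m)$ has exactly one solution, so every $\{a_i\}$ is pp-definable in $\bA'$. The same holds for every $\{b_i\}$, and hence for every $R_i$. The set $A = \pr_3(W)$ is pp-definable as well. Consequently, every polymorphism of $\bA'$ restricts to a polymorphism of $\bA$. Since $\bA$ has constants, all polymorphisms of $\bA'$ are idempotent, and $\bA'$ is a core. Let $\bG$ be the core digraph given by Theorem~\ref{thm:bdjn}.

For (2), suppose that $\bG$ has a cyclic polymorphism of arity $n$. Being a core, it has an idempotent one by Theorem~\ref{thm:bop}. Then $\bA'$ has one, and so does $\bA$.

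For (1), let $h$ be a set function of $\bA$. Extend $h$ by
\[ h(\{a_i \mid i \in I\}) \coloneqq a_{\min I}, \qquad h(\{b_j \mid j \in J\}) \coloneqq b_{\max J}, \]
and arbitrarily on the remaining non-empty sets. The set function condition clearly holds for $P_a$ and $P_b$. Let $\emptyset \neq Q \subseteq W$, and let $a_{i_0} = h(\pr_1(Q))$ and $b_{j_0} = h(\pr_2(Q))$. Every tuple $(a_i,b_j,x,y,z) \in Q$ satisfies $i_0 \leq i \leq j \leq j_0$. If $i_0 < j_0$, then the condition holds because $h$ maps the last three projections of $Q$ into $A$. If $i_0 = j_0$, then $Q \subseteq \{(a_{i_0},b_{i_0})\} \times R_{i_0}$, and it holds because $h$ is a set function of $\bA$. Thus the operations $(x_1,\dots,x_n) \mapsto h(\{x_1,\dots,x_n\})$ are idempotent totally symmetric polymorphisms of $\bA'$. By Theorems~\ref{thm:bdjn} and~\ref{thm:td}, $\bG$ has tree duality.
\end{proof}

\section{Completeness}

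We now supply the matching upper bounds and combine them with the reduction.

\subsection{Upper Bounds}

The bound for tree duality is known (see~\cite{ChenLarose}). The method, a search guided by the algorithm under examination, is standard. Theorem~\ref{thm:sym} makes it applicable to BLP.

\begin{proposition}\label{prop:upper}
One can decide in deterministic exponential time whether a given structure $\bB$ has tree duality, and whether BLP solves $\Csp(\bB)$.
\end{proposition}

\begin{proof}
Compute the core of $\bB$ by exhaustive search and add constants. By Theorems~\ref{thm:bop}, \ref{thm:td}, and~\ref{thm:blp} this changes neither property, so we assume that $\bB$ has constants.

For tree duality, let $\bX \coloneqq \mathcal P(\bB)$, and let the \emph{test} be arc consistency. For the second problem, let the test be BLP, and let $\bX$ be the disjoint union of the structures $\bB^{(m)}$ for $1 \leq m \leq |B|$. Here $\bB^{(m)}$ is the quotient of $\bB^m$ in which tuples are identified if they are rearrangements of each other, so that homomorphisms from $\bB^{(m)}$ to $\bB$ correspond to symmetric polymorphisms of arity $m$. In both cases $\bX$ can be constructed in exponential time. Moreover, the test solves $\Csp(\bB)$ if and only if $\bX$ has a homomorphism to $\bB$. This is Theorem~\ref{thm:td} in the first case, and follows from Theorems~\ref{thm:blp} and~\ref{thm:sym} in the second.

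Process the elements $x$ of $\bX$ one at a time. Look for a $b \in B$ such that the test accepts the current instance with the additional constraint $x \in \{b\}$. If there is none, answer no; otherwise keep one such constraint. At the end, answer yes if and only if the chosen values form a homomorphism from $\bX$ to $\bB$. This takes time polynomial in the sizes of $\bX$ and $\bB$.

If the answer is yes, then a homomorphism exists, so the test solves $\Csp(\bB)$. Conversely, suppose that the test solves $\Csp(\bB)$. Then a homomorphism exists at the start, and at each step the test accepts exactly those choices that extend to a homomorphism. So the answer is yes.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
The following problems are EXPTIME-complete, and remain so if the input $\bB$ is a core digraph.
\begin{enumerate}
\item Given a finite structure $\bB$, decide whether $\bB$ has tree duality.
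\item Given a finite structure $\bB$, decide whether BLP solves $\Csp(\bB)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both problems are in EXPTIME by Proposition~\ref{prop:upper}. For hardness, take an instance $\bB_0,\dots,\bB_{p-1}$ of the problem in Lemma~\ref{lem:product} with $\bH = \bH_\wedge$. After making the domains disjoint, form $\bA \coloneqq \bA(\bB_0,\dots,\bB_{p-1};\bH_\wedge)$, and let $\bG$ be the core digraph from Proposition~\ref{prop:digraph}.

If the product has a homomorphism to $\bH_\wedge$, then $\bA$ has tree duality by Theorem~\ref{thm:cycle}, and so does $\bG$. In particular, $\bG$ has symmetric polymorphisms of all arities, and BLP solves $\Csp(\bG)$. If there is no such homomorphism, then $\bA$ has no cyclic polymorphism of arity $p$, and neither does $\bG$. In this case $\bG$ does not have tree duality and BLP does not solve $\Csp(\bG)$.
\end{proof}

\subsection{Other Templates}

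If $\bD$ pp-constructs $\bK_3$, then it pp-constructs every structure. If the core of $\bD$ has one element, then the cores that $\bD$ pp-constructs are those with one element. In all other cases the recognition problem is hard.

\begin{theorem}\label{thm:fixed}
Let $\bD$ be a fixed structure that does not pp-construct $\bK_3$ and whose core has at least two elements. Then it is PSPACE-hard to decide whether $\bD$ pp-constructs a given core. If in addition $\bD$ pp-constructs $\Horn$, then the problem is EXPTIME-hard.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:product} with $q = |D|$, using $\bH = \bH_=$ for the first statement and $\bH = \bH_\wedge$ for the second. Let $\bA \coloneqq \bA(\bB_0,\dots,\bB_{p-1};\bH)$.

If the product has no homomorphism to $\bH$, then $\bA$ has no cyclic polymorphism of arity $p$ by Theorem~\ref{thm:cycle}. The structure $\bD$ has one by Theorem~\ref{thm:cyclic}, so it does not pp-construct $\bA$.

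If the product has a homomorphism to $\bH$, then $\bA$ has tree duality and symmetric polymorphisms of all arities. For $\bH = \bH_=$ it also has a Mal'cev polymorphism by Lemma~\ref{lem:malcev}, and $\bD$ pp-constructs $\bA$ by Theorem~\ref{thm:ms}. For $\bH = \bH_\wedge$ we use that $\bD$ pp-constructs $\Horn$, which pp-constructs $\bA$ by Theorem~\ref{thm:td}.
\end{proof}

\section{Concluding Remarks}

Recognising the structures for which arc consistency is correct is EXPTIME-complete, and the same is true for BLP. In both cases the hardness comes from a single cyclic condition, whose arity is a prime bounded by the size of the domain. We end with three questions that our results leave open.

The digraphs in our reduction are far from being trees, so the following special case from~\cite{Notes} is not covered.

\begin{question}
Can tree duality be decided in polynomial time for orientations of trees?
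\end{question}

Theorem~\ref{thm:fixed} gives only lower bounds. For $\bD = \Horn$ the bound is tight by Theorem~\ref{thm:main}. In particular, pp-constructability is EXPTIME-hard when both structures are part of the input.

\begin{question}
What is the exact complexity of deciding whether one given finite structure pp-constructs another?
\end{question}

Finally, Corollary~\ref{cor:decidable} covers clones that are given by generators, whereas our algorithm for tree duality needs a finite list of relations.

\begin{question}
Is it decidable whether a given finite set of operations on a finite set generates totally symmetric operations of all arities?
\end{question}

\end{document}
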